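\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\op}{\mathrm{op}}

\title{On benign overfitting of minimum norm interpolators\\ for arbitrary designs and in matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a criterion for benign overfitting that holds for every norm and every distribution of the covariates. Suppose that the norm needed to interpolate the noise is within a factor $1+\epsilon$ of its elementary lower bound from duality, and that the signal is small in comparison or is promoted by the norm. Then the minimum norm interpolator has mean absolute prediction error of order at most $\epsilon^{1/3}$ times the noise level. The same holds for regularized empirical risk minimizers with any small regularization parameter.

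The main application is noisy matrix completion. For a $p\times p$ matrix of bounded rank and coherence and $n\gg p\log p$ observed entries, the minimum nuclear norm matrix that fits the data exactly has mean absolute error negligible against the noise level if and only if $n\ll p^2$. For bounded entries we also prove consistency in Frobenius norm.

A lower bound shows that the exponent $1/3$ in the general criterion is optimal.
\end{abstract}

\section{Introduction}

Many estimation problems, from imaging to the prediction of ratings, lead to underdetermined systems
\begin{equation}\label{model}
Y_i=\langle X_i,h^*\rangle+\xi_i .
\end{equation}
An estimator that needs no tuning is the exact solution with the smallest norm. Chinot, L\"offler and van de Geer \cite{CLG} bounded its prediction error, for general norms, through the Rademacher complexity of the covariates and the norm of the minimum norm interpolator $\hat\nu$ of the errors. In their sparse and low-rank examples the bound is of the order of the noise level, which is optimal for adversarial errors. Among the problems they left open are the behavior under independent random errors and the case of matrix completion.

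Under random errors the prediction error can vanish although the noise is fitted exactly. This is called benign overfitting, and it is well understood for the Euclidean norm \cite{BLLT}. Koehler, Zhou, Sutherland and Srebro \cite{KZSS} gave a criterion for general norms and Gaussian covariates, based on Gordon's min-max theorem. For such covariates, sharp rates are known for $\ell_q$-norms \cite{WDY,DRSY,KP}; in particular \cite{WDY} disproved the conjecture in \cite{CLG} that basis pursuit is inconsistent. Recently, Kur and Bizeul \cite{KB} and Barzilai and Shamir \cite{BS} proved benign overfitting for covariates with independent sub-Gaussian coordinates; see also \cite{ALSS} for $\ell_q$-norms.

Designs that reveal a random subset of entries, or of coefficients in a basis, are outside these frameworks. In matrix completion, exact nuclear norm minimization \cite{CR} is the standard method without noise. With noise of variance $\sigma^2$, the stability argument of Cand\`es and Plan \cite{CP} bounds the mean squared error for a $p\times p$ matrix only by order $\sigma^2p$, and some dimension factor is unavoidable for adversarial errors \cite{KS}. The known consistent nuclear norm estimators are regularized and do not interpolate \cite{KLT,NW,CCFMY}. For Gaussian sensing matrices of diverging aspect ratio, consistency of nuclear norm interpolation was shown in \cite{ZDKS}.

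In this article we give a criterion for benign overfitting that needs no Gaussianity, no independence of coordinates and no small-ball condition. It involves only the norm of $\hat\nu$ and the Gaussian-type complexity of the unit ball. The idea is that the observations whose errors happen to be small act as a validation set. They have almost no influence on the complexity, and the signs of their errors provide the Rademacher variables for a symmetrization argument that loses no constant.

We verify the criterion for matrix completion by finding the nuclear norm of $\hat\nu$ to first order. This gives, to our knowledge, the first proof that exact nuclear norm minimization is consistent in noisy matrix completion, together with the exact condition on the overparameterization.

Section \ref{sec:general} contains the general result, Theorem \ref{thm:main}, and a matching lower bound. Section \ref{sec:examples} treats matrix completion and subsampled Hadamard measurements. Section \ref{sec:disc} discusses what remains open. The proofs are in Section \ref{sec:proofs} and the appendices.

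\subsection*{Notation}
Throughout, $\mathbb H$ is a finite-dimensional Euclidean space with norm $\|\cdot\|_2$, and $\|\cdot\|^*$ is the dual of a norm $\|\cdot\|$. For matrices, $\|\cdot\|_2$, $\|\cdot\|_{\op}$ and $\|\cdot\|_{S_1}$ are the Frobenius, operator and nuclear norms, and $\|\cdot\|_1$ is the sum of the absolute entries. For a square matrix $A$ we put $\widetilde A=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$. The letter $g$ denotes a standard Gaussian variable. The positive constants $c,C$ may change from line to line.

\section{General framework and theory}\label{sec:general}

\subsection{Model assumptions and estimators}

We observe $(X_i,Y_i)_{i\in\Omega}$ from \eqref{model} under one of two sampling schemes.
\begin{itemize}
\item[(A)] $\Omega=[N]$ with $N=n$, and the $X_i$ are i.i.d.\ with an arbitrary law $\mu$ having a finite first moment.
\item[(B)] $X_1,\dots,X_N$ are fixed and $\mu$ is their empirical law. Each $i\in[N]$ belongs to $\Omega$ independently with probability $\pi$, and $n=\pi N$.
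\end{itemize}
Scheme (B) never repeats an index, which is what interpolation requires in matrix completion.

The errors are i.i.d., symmetric, of variance $\sigma^2>0$, and independent of the covariates and of $\Omega$. For some $K\ge1$, we assume that $\xi_1/\sigma$ has fourth moment at most $K$ and has, on $[-1/K,1/K]$, a density with values in $[1/K,K]$. Gaussian errors are an example. We write $\xi=(\xi_i)_{i\in\Omega}$ and $\X u=(\langle X_i,u\rangle)_{i\in\Omega}$.

Given a norm $\|\cdot\|$, the minimum norm interpolator and the regularized empirical risk minimizer (RERM) with parameter $\lambda>0$ are
\[
\hat h=\hat h_0\in\argmin_{h:\ \X h=Y}\|h\|,\qquad
\hat h_\lambda\in\argmin_{h}\ \frac1n\|Y-\X h\|_2^2+2\lambda\|h\| .
\]
Our upper bounds hold for every choice of minimizer. We measure the prediction error by $\|u\|_{L_1}=\int|\langle x,u\rangle|\,d\mu(x)$ at $u=\hat h_\lambda-h^*$.

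\subsection{Error bounds for minimum norm interpolators and RERM}

\noindent\textbf{Interpolated noise.} Let $\hat\nu$ minimize $\|h\|$ subject to $\X h=\xi$, with $\|\hat\nu\|=\infty$ if there is no solution. As in \cite[Lemma 2.2]{CLG}, duality gives
\begin{equation}\label{duality}
\|\xi\|_2^2\le\|\hat\nu\|\,\Big\|\sum_{i\in\Omega}\xi_iX_i\Big\|^* .
\end{equation}
We assume that \eqref{duality} is nearly an equality. The product of the expectations of the two factors on the right is the $MM^*$ quantity used in \cite{KB}.

\medskip
\noindent\textbf{Signal.} In the simplest case $\|h^*\|$ is small compared with $\|\hat\nu\|$. If $h^*$ has a structure that the norm promotes, its size is irrelevant. We express this through an auxiliary norm $\|\cdot\|_\diamond$, which takes the place of the subdifferential condition in \cite{CLG}.

\begin{theorem}\label{thm:main}
There are $c,C>0$ depending only on $K$ with the following property. Let $\rho>0$ and $n^{-1/3}\le\epsilon\le c$, and in scheme (B) let $\pi\le\epsilon$. Suppose that
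\begin{equation}\label{cond1}
\P(\|\hat\nu\|>\rho)\le\epsilon,\qquad
\rho\,\E\Big\|\sum_{i\in\Omega}\xi_iX_i\Big\|^*\le(1+\epsilon)n\sigma^2,\qquad
2\|h^*\|\le\epsilon\rho .
\end{equation}
Then for $1\le x\le1/\epsilon$, with probability at least $1-C/x$,
\begin{equation}\label{mainbound}
\|\hat h_\lambda-h^*\|_{L_1}\le Cx\,\sigma\,\epsilon^{1/3}\qquad\text{for all }0\le\lambda\le\sigma^2/\rho .
\end{equation}
Moreover, the last two conditions in \eqref{cond1} can be replaced by the existence of a norm $\|\cdot\|_\diamond$ such that, for all $u\in\mathbb H$,
\begin{equation}\label{cond2}
\begin{gathered}
\rho\,\E\Big\|\sum_{i\in\Omega}\xi_iX_i\Big\|_\diamond^*\le(1+\epsilon)n\sigma^2,\\
\|u\|_\diamond\le\|h^*+u\|-\|h^*\|+\epsilon\rho\big(1+\|u\|_{L_1}/\sigma\big).
\end{gathered}
\end{equation}
\end{theorem}

The small-ball assumption of \cite{CLG} states that $\mu(|\langle x,u\rangle|\ge\kappa\|u\|_{L_2(\mu)})\ge\delta$ for all $u$. It implies $\|u\|_{L_2(\mu)}\le\|u\|_{L_1}/(\kappa\delta)$, so under it \eqref{mainbound} also bounds the usual $L_2$ prediction error.

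The value $\sigma^2/\rho$ is essentially $\E\|n^{-1}\sum\xi_iX_i\|^*$, the level above which the classical theory of RERM starts. Theorem \ref{thm:main} covers the range below it.

For Gaussian covariates, the first two conditions in \eqref{cond1} follow from the Dvoretzky--Milman theorem when the effective dimension is much larger than $n$. An approximately Euclidean dual problem is also the mechanism in \cite{BS}, where it is required uniformly over a family of directions. Theorem \ref{thm:main} needs information only in the direction of the noise. In the counterexample of \cite{BS} for basis pursuit, the right side of \eqref{duality} is of order $\|\xi\|_\infty\|\xi\|_1$, and the inequality is far from tight.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
For every $\epsilon\in(0,1)$ and arbitrarily large $n$, there are a scheme (B) with $\pi\le\epsilon$, a norm and a number $\rho$ that satisfy \eqref{cond1} with $h^*=0$ and standard Gaussian errors, such that with probability at least $1/2$ some minimum norm interpolator has $\|\hat h-h^*\|_{L_1}\ge\epsilon^{1/3}/8$.
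\end{proposition}

Thus the exponent in \eqref{mainbound} is optimal. The assumption that the errors can be small cannot be removed either. Take errors $\pm\sigma$, the canonical basis as covariates, the supremum norm and $h^*=0$. Then \eqref{cond1} holds with $\rho=\sigma$ for every $\epsilon$, but the interpolator that equals $\sigma$ at all unobserved coordinates is a minimizer with error $\sigma$.

\section{Examples}\label{sec:examples}

In this section the errors are $\mathcal N(0,\sigma^2)$ and the sampling follows scheme (B).

\subsection{Matrix completion}

Let $\mathbb H=\mathbb R^{p\times p}$ with $p\ge3$, let the covariates be the matrices $e_ie_j^T$, and let $\|\cdot\|=\|\cdot\|_{S_1}$. Then $n=\pi p^2$, and $\|u\|_{L_1}=\|u\|_1/p^2$ is the mean absolute error over all entries. Let $\Xi$ be the matrix of errors, with zeros outside $\Omega$. For the compact singular value decomposition $h^*=U\Lambda V^T$, put
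\[
r_0=p\max_{i}\max\big(\|U^Te_i\|_2^2,\|V^Te_i\|_2^2\big),\qquad
\eta=\Big(\frac{p\log p}{n}+\frac n{p^2}\Big)^{1/5}.
\]
The number $r_0$ is the rank times the coherence. We first show that \eqref{duality} is asymptotically tight.

\begin{proposition}\label{prop:noise}
There are absolute constants $c,C>0$ such that, if $\eta\le c$,
\[
\P\Big(\|\hat\nu\|_{S_1}>\tfrac12\sigma\sqrt{np}\,(1+C\eta)\Big)\le\eta,\qquad
\E\|\Xi\|_{\op}\le2\sigma\sqrt{n/p}\,(1+C\eta).
\]
\end{proposition}

\begin{theorem}\label{thm:mc}
There are absolute constants $c,C>0$ such that the following holds for every $h^*$. Suppose that
\[
\epsilon:=\eta+\min\Big\{\frac{\|h^*\|_{S_1}}{\sigma\sqrt{np}},\ r_0\sqrt{\frac{p\log p}{n}}\Big\}\le c .
\]
Then for $1\le x\le\epsilon^{-1/3}$, with probability at least $1-C/x$,
\[
\frac1{p^2}\|\hat h_\lambda-h^*\|_1\le Cx\,\sigma\,\epsilon^{1/3}\qquad\text{for all }0\le\lambda\le\sigma/\sqrt{np}.
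\]
\end{theorem}

The first term of the minimum needs no incoherence. If $h^*$ has rank $r$ and $\|h^*\|_2\le C\sigma p$, it gives consistency for $p(r+\log p)\ll n\ll p^2$. The second term gives a bound proportional to $\sigma$, whatever the singular values of $h^*$.

Every interpolator has $\|\hat h-h^*\|_1\ge\|\xi\|_1$, and $\|\xi\|_1$ is of order $\sigma n$. We therefore obtain the exact threshold.

\begin{corollary}
Let $p\to\infty$ with $r_0$ bounded and $n/(p\log p)\to\infty$. The matrix $h^*$ and $\sigma>0$ may otherwise depend on $p$ in any way. Then $\|\hat h-h^*\|_1/(\sigma p^2)\to0$ in probability if and only if $n/p^2\to0$.
\end{corollary}

Order $p\log p$ observations are already needed to see every row. The small-ball assumption does not hold with fixed constants in this model, so the Frobenius error needs a further argument. The next result concerns $\hat h$ itself, with no clipping and no constraint on its entries.

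\begin{theorem}\label{thm:frob}
Suppose that $\max_{ij}|h^*_{ij}|\le\alpha\sigma$. There are $c,C>0$ depending only on $\alpha$ such that, if $\epsilon:=\eta+\|h^*\|_{S_1}/(\sigma\sqrt{np})\le c$, then with probability at least $1-C\epsilon$,
\[
\frac1{p^2}\|\hat h-h^*\|_2^2\le C\sigma^2\epsilon^{2/3}\log^2(n/p).
\]
\end{theorem}

For rank $r$ we have $\epsilon\le\eta+\alpha\sqrt{rp/n}$. Hence the mean squared error is $o(\sigma^2)$ whenever $rp\log^7p\le n\le p^2/\log^{16}p$.

\subsection{Subsampled Hadamard measurements}

Let $\mathbb H=\mathbb R^p$, and let $X_1,\dots,X_p\in\{\pm1\}^p$ be the rows of a Hadamard matrix, so that $n=\pi p$. We take $\|\cdot\|=\|\cdot\|_q$ with $1<q<2$, and write $q'=q/(q-1)$.

\begin{theorem}\label{thm:had}
There are $c,C>0$ depending only on $q$ such that, if
\[
\epsilon:=\sqrt{\frac np}+\Big(\frac{\log p}n\Big)^{1/3}+\frac{p^{1/q'}\|h^*\|_q}{\sigma\sqrt n}\le c,
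\]
then for $1\le x\le\epsilon^{-1/3}$ we have $\|\hat h-h^*\|_{L_1}\le Cx\,\sigma\epsilon^{1/3}$ with probability at least $1-C/x$.
\end{theorem}

If $\|h^*\|_q\le C\sigma$, overfitting is thus benign for $n\ll p\ll n^{q'/2}$. Up to logarithms, this is the range for which sharp $L_2$ rates are known with i.i.d.\ coordinates \cite{DRSY,KB}. Here the $p$ coordinates of a covariate are functions of only $\log_2p$ random bits.

\section{Discussion and concluding remarks}\label{sec:disc}

For random errors, near equality in \eqref{duality} turns a bound at the noise level into a vanishing one, whatever the design. We list what our results do not settle.

\medskip
\noindent\textbf{Rates in matrix completion.} The exponent of Theorem \ref{thm:main} is optimal in general, but we do not expect the rates in Section \ref{sec:examples} to be. In particular, we have not shown that interpolation attains the minimax rate $\sigma^2rp/n$ in any regime.

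\medskip
\noindent\textbf{Frobenius error.} Theorem \ref{thm:frob} needs bounded entries and loses logarithmic factors. For an arbitrary signal-to-noise ratio we control only the mean absolute error.

\medskip
\noindent\textbf{Other errors.} Our criterion is sufficient, and we do not claim that it is necessary. Errors that are asymmetric, or that have no mass near zero, are not covered.

\section{Proofs}\label{sec:proofs}

By scaling we take $\sigma=1$. The standard inequalities used below (Bernstein, Efron--Stein, Gaussian concentration, and the variational formula for relative entropy) can be found in \cite{BLM}.

\subsection{Proof of Theorem \ref{thm:main}}

Since $\|u\|\le\|h^*+u\|+\|h^*\|$, condition \eqref{cond1} implies \eqref{cond2} with $\|\cdot\|_\diamond=\|\cdot\|$. We therefore work under \eqref{cond2}. Put
\[
t=\epsilon^{1/3},\quad \zeta_i=\xi_i\mathbf 1(i\in\Omega),\quad I=\{i\in[N]:|\zeta_i|\le t\},\quad \beta=\E\big[|\zeta_1|\,\big|\,|\zeta_1|\le t\big].
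\]
In scheme (B), the set $I$ contains all unobserved indices. For fixed $u$ let $\ell_i(u)=\E|\langle X_i,u\rangle|$, $Z_i(u)=\zeta_i\langle X_i,u\rangle$ and $F(u)=\sum_{i\notin I}Z_i(u)$. Define
\[
T=\sup_{\|u\|_\diamond\le1}\Big\{F(u)+\frac12\sum_{i\in I}\big(\beta\ell_i(u)-|Z_i(u)|\big)\Big\}\ge0 .
\]

\begin{lemma}\label{lem:sym}
$\E T\le\E\|\sum_{i\in\Omega}\xi_iX_i\|_\diamond^*$.
\end{lemma}

\begin{proof}
Condition on $I$ and on $(X_i,\zeta_i)_{i\notin I}$, which fixes $F$. The processes $(Z_i)_{i\in I}$ are then independent and symmetric, and $\E|Z_i(u)|=\beta\ell_i(u)$. Let $Z_i'$ be independent copies and $\varepsilon_i$ independent random signs. By Jensen's inequality, and then by splitting $F$ into two halves,
\[
\E T\le\E\sup_u\Big\{F+\frac12\sum_{i\in I}\varepsilon_i(|Z_i'|-|Z_i|)\Big\}\le\E\sup_u\Big\{F+\sum_{i\in I}\varepsilon_i|Z_i|\Big\}.
\]
The contraction argument \cite{LT} removes the absolute values one at a time. Indeed, for any functions $A$ and $Z$,
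\begin{align*}
2\,\E_\varepsilon\sup_u\{A+\varepsilon|Z|\}
&\le\sup_{u,v}\{A(u)+A(v)+|Z(u)-Z(v)|\}\\
&=2\,\E_\varepsilon\sup_u\{A+\varepsilon Z\}.
\end{align*}
Since $\varepsilon_iZ_i$ has the law of $Z_i$, we get $\E T\le\E\sup_u\sum_{i\le N}Z_i(u)$. Taking the outer expectation proves the lemma.
\end{proof}

\noindent\textbf{Step 1: a uniform inequality.} Let $\mathcal A$ be the event that
\[
\|\hat\nu\|\le\rho,\qquad \big|\|\xi\|_2^2-n\big|\le\epsilon n,\qquad |\Omega|\le2n,\qquad nt/K\le|I\cap\Omega|\le4Knt .
\]
By Chebyshev's inequality and $n\ge\epsilon^{-3}$, we have $\P(\mathcal A^c)\le C\epsilon$. In Steps 1 and 2 we work on $\mathcal A$.

Fix $u$ and write $f=\X u$. In scheme (A) we have $\beta\ge ct$ and $\sum_{i\in I}\ell_i(u)=|I|\,\|u\|_{L_1}$. In scheme (B) we have $c\pi t^2\le\beta\le C\pi t^2$ and $\sum_{i\in I}\ell_i(u)=N\|u\|_{L_1}-\sum_{i\notin I}|f_i|$. In both cases the definition of $T$ and homogeneity give, for some $c_1>0$,
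\[
\langle\xi,f\rangle+c_1t^2n\|u\|_{L_1}\le T\|u\|_\diamond+\sum_{i\in\Omega}\omega_i|f_i| .
\]
Here $\omega_i=\frac32|\xi_i|$ for $i\in I\cap\Omega$. For $i\notin I$, we have $\omega_i=0$ in (A) and $\omega_i=\beta/2\le C\epsilon$ in (B).

As $\sum_{I\cap\Omega}\xi_i^2\le4Knt^3$, both $\sum\omega_i|\xi_i|$ and $\sum\omega_i^2$ are at most $C\epsilon n$. For $\theta\in[0,1]$ we have $\omega_i|f_i|\le\omega_i|\xi_i|+\frac12\omega_i^2+\frac12(f_i-\theta\xi_i)^2$. Hence
\begin{equation}\label{uniform}
\langle\xi,f\rangle+c_1t^2n\|u\|_{L_1}\le T\|u\|_\diamond+C\epsilon n+\tfrac12\|f-\theta\xi\|_2^2 .
\end{equation}

\noindent\textbf{Step 2: optimality.} Let $0\le\lambda\le1/\rho$ and $\theta=1-\lambda\rho$. Put $u=\hat h_\lambda-h^*$, $f=\X u$ and $\Psi=\|\hat h_\lambda\|-\|h^*\|$. We claim that
\begin{equation}\label{basic}
\Psi\le\rho,\qquad \frac n\rho\Psi+\frac12\|f-\theta\xi\|_2^2\le\langle\xi,f\rangle+\epsilon n .
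\end{equation}
The first inequality follows by comparing $\hat h_\lambda$ with the interpolator $h^*+\hat\nu$. For $\lambda=0$ it implies the second, because $f=\xi$. For $\lambda>0$, comparison with $h^*+\theta\hat\nu$ gives
\[
\|\xi-f\|_2^2+2\lambda n\Psi\le(1-\theta)^2\|\xi\|_2^2+2\lambda n\theta\rho .
\]
Expand $\xi-f=(1-\theta)\xi-(f-\theta\xi)$ and divide by $2(1-\theta)=2\lambda\rho$. This yields
\[
\frac n\rho\Psi+\frac{\|f-\theta\xi\|_2^2}{2(1-\theta)}\le\langle\xi,f\rangle+\theta(n-\|\xi\|_2^2),
\]
which proves \eqref{basic}.

\medskip
\noindent\textbf{Step 3: conclusion.} Write $T=(1+\tau)n/\rho$. Then $\tau\ge-1$, and $\E\tau\le\epsilon$ by Lemma \ref{lem:sym} and \eqref{cond2}. Let $e=\|u\|_{L_1}$, and take $c$ so small that $\epsilon\le c_1t^2/4$. On $\mathcal A$, by \eqref{cond2},
\[
\|u\|_\diamond\le\Psi+\epsilon\rho(1+e)\le\rho(1+\epsilon+\epsilon e).
\]
First take $\lambda=0$. Then \eqref{uniform} gives $1-C\epsilon+c_1t^2e\le(1+\tau)(1+\epsilon+\epsilon e)$, so $\tau\ge-C\epsilon$ on $\mathcal A$. It follows that $\E\tau_-\le C\epsilon$, and hence $\E\tau_+\le C\epsilon$. By Markov's inequality, $\mathcal A\cap\{\tau\le x\epsilon\}$ has probability at least $1-C/x$.

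On this event, for every $\lambda\le1/\rho$, combining \eqref{uniform} and \eqref{basic} gives
\[
c_1t^2e\le\tau\|u\|_\diamond/\rho+C\epsilon+\epsilon e\le Cx\epsilon+2\epsilon e .
\]
Therefore $e\le Cx\epsilon/t^2=Cx\epsilon^{1/3}$. \qed

\subsection{Proof of Proposition \ref{prop:noise}}

Let $k=n/p=\pi p$. We shall repeatedly use
\[
\eta^5\ge1/k+\pi,\qquad \eta^5\ge(\log p)/k,\qquad \eta^{10}\ge1/p .
\]

\noindent\textbf{Step 1: the operator norm.} Let $D$ be the largest number of observed entries in a row or column. Bernstein's inequality and a union bound give
\begin{equation}\label{degree}
\E D\le(1+C\eta)k,\qquad \P\big(D>(1+\eta)k\big)\le\eta .
\end{equation}
We use Theorem 3.1 of Bandeira and van Handel \cite{BvH}. It implies that a $p\times p$ matrix with independent entries $b_{ij}g_{ij}$, where $|b_{ij}|\le1$ and all row and column sums of $b_{ij}^2$ are at most $D$, has expected operator norm at most
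\[
A_\Omega:=(1+\eta)\Big(2\sqrt D+5\sqrt{\log p/\log(1+\eta)}\Big)\le2(1+\eta)\sqrt D+C\eta\sqrt k .
\]
Given $\Omega$, the variance of $\|\Xi\|_{\op}$ is at most one. Thus
\begin{equation}\label{opnorm}
\E\big[(\|\Xi\|_{\op}-A_\Omega)_+\,\big|\,\Omega\big]\le1,\qquad \E A_\Omega\le2\sqrt k(1+C\eta).
\end{equation}
As $1\le\eta\sqrt k$, this proves the second claim.

\medskip
\noindent\textbf{Step 2: an approximate interpolator.} We build one from the top of the spectrum of $\Xi$. Related constructions solve semidefinite programs on sparse random graphs \cite{MS,BT}. The following resolvent estimate is proved in Appendix \ref{app:res}.

\begin{lemma}\label{lem:res}
Let $1\le k\le p$, and let $W$ be a $p\times p$ matrix with i.i.d.\ symmetric entries such that $\E W_{11}^2=1/p$ and $\E W_{11}^4\le12/(pk)$. Let $|z|\le4$ and $y=\im z>0$, with $y^2\ge\max(C_0/k,k/p)$ for a large absolute constant $C_0$. Put $G=(\widetilde W-z)^{-1}$ and $m=\E G_{11}$. Then the diagonal entries of $G$ have a common law, $|m|\le5$, $|z+m|\ge1/6$, and
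\[
|m^2+zm+1|\le C/\sqrt k,\qquad \P(|G_{11}|>12)\le C/k .
\]
If moreover $\P(W_{11}\ne0)=k/p$, then
\[
\E\sum_{i,j:\ W_{ij}\neq0}\Big|G_{i,p+j}-\frac m{z+m}W_{ij}\Big|^2\le\frac{Cp}{y^2}\Big(\frac1k+\frac kp\Big).
\]
\end{lemma}

Apply the lemma to $W=\Xi/\sqrt k$ and $z=2+iy$, for $y\in\{\eta,2\eta\}$. It gives $(m+1)^2=-iym+O(\eta^{5/2})$. Hence $|m+1|\le C\sqrt\eta$, and then $(m+1)^2=iy+O(\eta^{3/2})$. Since $\im m>0$, we conclude that $\im m=\sqrt{y/2}+O(\eta)$. Define
\[
Q=\im G(2+i\eta)-\tfrac12\im G(2+2i\eta)=\varphi(\widetilde W-2),\qquad
\varphi(s)=\frac{3\eta^3}{(s^2+\eta^2)(s^2+4\eta^2)} .
\]
Then $Q$ is positive semidefinite, and
\[
\tau:=\frac{\E\tr Q}{2p}=\Big(\frac1{\sqrt2}-\frac12\Big)\sqrt\eta+O(\eta).
\]
Let $H$ be the upper right block of $Q$. Positivity gives $\|H\|_{S_1}\le\frac12\tr Q$. By the last part of Lemma \ref{lem:res}, there are a real constant $b$ and a matrix $\Delta$ supported on $\Omega$ such that
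\[
H_{ij}=bW_{ij}+\Delta_{ij}\ \text{ on }\Omega,\qquad \E\|\Delta\|_2^2\le Cp\eta^3 .
\]

To find $b$, we compute $\E\tr(Q\widetilde W)$ in two ways. On one hand, it equals $2\E\langle H,W\rangle=2bp+O(p\eta^{3/2})$. On the other hand, $|s|\varphi(s)\le\eta^2/(s^2+\eta^2)$, so
\[
\big|\E\tr\big(Q(\widetilde W-2)\big)\big|\le\eta\,\E\tr\im G(2+i\eta)\le Cp\eta^{3/2}.
\]
Thus $b=2\tau+O(\eta^{3/2})=2\tau(1+O(\eta))$.

\medskip
\noindent\textbf{Step 3: exact interpolation.} The matrix $\sqrt k(H-\Delta)/b$ agrees with $\Xi$ on $\Omega$. Using $\|\Delta\|_{S_1}\le\sqrt p\|\Delta\|_2$, we find
\[
\E\|\hat\nu\|_{S_1}\le\frac{\sqrt k}{b}\big(p\tau+Cp\eta^{3/2}\big)\le\tfrac12p\sqrt k\,(1+C\eta).
\]
Let $\Phi_i$ be the minimal nuclear norm when the constraints in row $i$ are dropped. Setting a row to zero does not increase the nuclear norm, so $\Phi_i\le\|\hat\nu\|_{S_1}\le\Phi_i+\|\Xi^Te_i\|_2$. By the Efron--Stein inequality, $\Var\|\hat\nu\|_{S_1}\le n$. A deviation of $\eta\sqrt{np}$ from the mean therefore has probability at most $1/(p\eta^2)\le\eta$. Since $p\sqrt k=\sqrt{np}$, the first claim follows. \qed

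\subsection{Proof of Theorem \ref{thm:mc}}

We apply Theorem \ref{thm:main} with $\rho=\frac12\sqrt{np}(1+C\eta)$ and with a constant multiple of $\epsilon$. Note that $\eta\ge\max(\pi,n^{-1/3})$ and $1/\rho\ge1/\sqrt{np}$. If the minimum in the definition of $\epsilon$ is attained by the first term, Proposition \ref{prop:noise} gives \eqref{cond1}.

Otherwise we verify \eqref{cond2}. Let $\gamma=4\sqrt{r_0\log p/p}$, and let $\|\cdot\|_\diamond$ be the norm whose dual is
\[
\|Z\|_\diamond^*=\max\Big\{\|Z\|_{\op},\ \gamma^{-1}\max_j\|U^TZe_j\|_2,\ \gamma^{-1}\max_i\|V^TZ^Te_i\|_2\Big\}.
\]

\noindent\textbf{Step 1: the complexity.} Given $\Omega$, each of the $2p$ vectors $\gamma^{-1}U^T\Xi e_j$ and $\gamma^{-1}V^T\Xi^Te_i$ is centered Gaussian, with second moment at most $s^2:=D/(16\log p)$. Its norm $B$ satisfies $\P(B>s+sy\mid\Omega)\le e^{-y^2/2}$. Hence $\E[(B-\sqrt D)_+\mid\Omega]\le sp^{-4}$. As $A_\Omega\ge\sqrt D$ and $s\le\sqrt p$, \eqref{opnorm} gives
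\[
\E\|\Xi\|_\diamond^*\le\E A_\Omega+2\le2\sqrt k(1+C\eta).
\]
This is the first part of \eqref{cond2}.

\medskip
\noindent\textbf{Step 2: the signal.} Let $P_U=UU^T$, $P_V=VV^T$ and $u_\perp=(I-P_U)u(I-P_V)$, so that
\[
u=u_\perp+P_Uu+uP_V-P_UuP_V .
\]
We have $\|\cdot\|_\diamond\le\|\cdot\|_{S_1}$ and $\|P_UuP_V\|_{S_1}\le r_0\|u\|_1/p$. Also
\[
\|P_Uu\|_\diamond\le\gamma\sum_j\|U^Tue_j\|_2\le\gamma\sqrt{r_0/p}\,\|u\|_1 ,
\]
and likewise for $uP_V$. The subgradient inequality for the nuclear norm gives
\[
\|h^*+u\|_{S_1}-\|h^*\|_{S_1}\ge\|u_\perp\|_{S_1}+\langle UV^T,u\rangle\ge\|u_\perp\|_{S_1}-r_0\|u\|_1/p .
\]
Since $\|u\|_1=p^2\|u\|_{L_1}$, these bounds combine to
\[
\|u\|_\diamond\le\|h^*+u\|_{S_1}-\|h^*\|_{S_1}+Cr_0p\sqrt{\log p}\,\|u\|_{L_1}.
\]
The last coefficient is at most $C\epsilon\rho$, which proves \eqref{cond2}. \qed

\subsection{Proof of Theorem \ref{thm:frob}}

We again use the entries with small errors for validation. We now count large residuals by a PAC-Bayesian argument, in the manner of \cite{Cat}. Let $u=\hat h-h^*$ and $t=\epsilon^{1/3}$. Let $\Xi'$ be obtained from $\Xi$ by setting the entries of modulus at most $t$ to zero, and let $\Omega'$ be its support. Put $v=\E g^2\mathbf 1(|g|>t)\in[1-\epsilon,1]$ and $W=\Xi'/\sqrt{vk}$.

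\medskip
\noindent\textbf{Step 1: a good event.} Since $\Xi'=\E[\Xi\mid\Xi',\Omega]$, Jensen's inequality shows that \eqref{opnorm} also holds for $\Xi'$. We combine this with \eqref{degree}, Proposition \ref{prop:noise}, and the inequalities of Markov and Chebyshev. For a deterministic $a=2+C\epsilon$, with probability at least $1-C\epsilon$,
\begin{equation}\label{good}
\begin{gathered}
D\le2k,\qquad\|\Xi\|_{\op}\le3\sqrt k,\qquad\|W\|_{\op}\le a,\\
\|\Xi'\|_2^2\ge(1-C\epsilon)n,\qquad\|\hat h\|_{S_1}\le\tfrac12p\sqrt k(1+C\epsilon).
\end{gathered}
\end{equation}

\noindent\textbf{Step 2: the Gram matrix of $\hat h$.} Let $S$ be the positive semidefinite $2p\times2p$ matrix with diagonal blocks $(\hat h\hat h^T)^{1/2}$, $(\hat h^T\hat h)^{1/2}$ and upper right block $\hat h$. By optimality, the nuclear norm has a subgradient $Z$ at $\hat h$ that is supported on $\Omega$. It satisfies $\|Z\|_{\op}\le1$, $Z\hat h^T=(\hat h\hat h^T)^{1/2}$ and $Z^T\hat h=(\hat h^T\hat h)^{1/2}$. Hence each $S_{ii}$ is at most the Euclidean norm of the observations in the corresponding row or column. On \eqref{good}, this gives
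\begin{equation}\label{diag}
\max_iS_{ii}\le\alpha\sqrt D+\|\Xi\|_{\op}\le C\sqrt k,\qquad\text{so}\qquad\max_{ij}|u_{ij}|\le C\sqrt k .
\end{equation}
By interpolation, $\langle W,\hat h\rangle=\|\Xi'\|_2^2/\sqrt{vk}+\langle W,h^*\rangle\ge(1-C\epsilon)p\sqrt k$. With $A=a-\widetilde W\succeq0$, it follows that
\begin{equation}\label{gap}
\tr\big((A+\epsilon)S\big)=2(a+\epsilon)\|\hat h\|_{S_1}-2\langle W,\hat h\rangle\le C\epsilon p\sqrt k .
\end{equation}

\noindent\textbf{Step 3: a covariance that depends only on $\Xi'$.} Apply Lemma \ref{lem:res} to $W$ with $z=a+i\epsilon$, and let $J=\{i:|G_{ii}|>12\}$. Then $|J|\le\epsilon p$ with probability at least $1-C/(k\epsilon)\ge1-C\epsilon$. We add this event to \eqref{good}. When $A\succeq0$,
\[
B:=(A+\epsilon)^{-1}\preceq(A+\epsilon)(A^2+\epsilon^2)^{-1}=\im G-\operatorname{Re}G ,
\]
so $B_{ii}\le24$ for $i\notin J$. Let $P$ be the coordinate projection onto $J^c$, and let $\Sigma=PBP+I$. Its diagonal entries are at most $25$. By the Cauchy--Schwarz inequality, for all $w,w'\in\mathbb R^{2p}$,
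\[
\langle w,w'\rangle=\langle w,Pw'\rangle+\langle w_J,w'\rangle\le\big(w^TB^{-1}w+\|w_J\|_2^2\big)^{1/2}\big(w'^T\Sigma w'\big)^{1/2}.
\]
Thus $w^T\Sigma^{-1}w\le w^T(A+\epsilon)w+\|w_J\|_2^2$. With \eqref{diag} and \eqref{gap}, we obtain
\begin{equation}\label{klbound}
\tr(\Sigma^{-1}S)\le C\epsilon p\sqrt k .
\end{equation}

\noindent\textbf{Step 4: counting large residuals.} Fix $y\in[4t,C\sqrt k]$, and let $N_y$ be the number of $(i,j)\notin\Omega'$ with $|u_{ij}|>y$. Let $L=\lceil C_1k\log k/y^2\rceil\le Ck\log k/y^2$, with $C_1$ large. For $w=(w_1,\dots,w_L)\in(\mathbb R^{2p})^L$, define
\[
\tilde h_{ij}(w)=\frac1L\sum_{l=1}^Lw_l(i)w_l(p+j)-\sqrt k\,\Sigma_{i,p+j},
\]
and let $F(w)$ be the set of $(i,j)\notin\Omega'$ with $|\tilde h_{ij}(w)-h^*_{ij}|>y/2$. Consider the laws
\[
\Pi_0=\mathcal N(0,\sqrt k\Sigma)^{\otimes L},\qquad\Pi_1=\mathcal N(0,\sqrt k\Sigma+S)^{\otimes L}.
\]
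By \eqref{klbound}, $\mathrm{KL}(\Pi_1\|\Pi_0)\le\frac L2\tr(\Sigma^{-1}S)/\sqrt k\le CL\epsilon p$.

Under $\Pi_1$, the variable $\tilde h_{ij}$ has mean $\hat h_{ij}$, and all coordinates of $w$ have variance at most $C\sqrt k$. Bernstein's inequality gives
\[
\Pi_1\big(|\tilde h_{ij}-\hat h_{ij}|>y/4\big)\le2e^{-cLy^2/k}\le k^{-2}.
\]
Since $|u_{ij}|\le t\le y/4$ on $\Omega\setminus\Omega'$, we deduce
\[
\textstyle\int|F|\,d\Pi_1\ge N_y/2,\qquad\int|F\cap\Omega|\,d\Pi_1\le|\Omega|k^{-2}\le2\epsilon p .
\]

Now condition on $\Xi'$, which determines $\Pi_0$ and the map $F$. The pairs outside $\Omega'$ belong to $\Omega$ independently, each with the same probability $\pi'\ge\pi t/2$. For fixed $w$, therefore, $\E\exp(\pi'|F|/2-|F\cap\Omega|)\le1$. By Markov's inequality, with probability at least $1-e^{-\epsilon p}$,
\[
\int\exp\big(\pi'|F|/2-|F\cap\Omega|\big)\,d\Pi_0\le e^{\epsilon p}.
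\]
On this event, the variational formula for relative entropy, which holds for all $\Pi_1$ at once, gives $\pi'N_y/4\le3\epsilon p+CL\epsilon p$. That is,
\[
y^2N_y\le Cp^2\epsilon^{2/3}\log k .
\]

\noindent\textbf{Step 5: summation.} We use this bound for the $O(\log k)$ values $y=2^l\cdot4t$ up to $C\sqrt k$. The total failure probability is at most $C\epsilon$, because $\epsilon\ge p^{-1/10}$. By \eqref{diag}, the entries outside $\Omega'$ contribute at most $16t^2p^2+Cp^2\epsilon^{2/3}\log^2k$ to $\|u\|_2^2$. Those in $\Omega'$ contribute at most $\|\Xi\|_2^2\le p\|\Xi\|_{\op}^2\le9\pi p^2$. Since $\pi\le\epsilon$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:had}}

Let $m=|\Omega|$ and view $\X$ as an $m\times p$ matrix, so that $\X\X^T=pI_m$. Given $\Omega$ with $m\ge1$, the vector $z=\X^T\xi/\sqrt m$ has standard Gaussian coordinates with correlations $\varrho_{jl}=(\X^T\X)_{jl}/m$. With $a=\E|g|^{q'}$, Jensen's inequality gives
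\[
\E\|\X^T\xi\|_{q'}\le\sqrt n\,(pa)^{1/q'}.
\]
By Bernstein's inequality, with probability at least $1-C\epsilon$ we have $|m-n|\le\epsilon n$ and $\max_{j\ne l}\varrho_{jl}^2\le C\log p/n$. Fix such an $\Omega$.

Write $\phi(s)=\operatorname{sign}(s)|s|^{q'-1}=as+\psi(s)$. The function $\psi$ is odd and $\E g\psi(g)=0$, so its Hermite expansion starts at degree three. Hence $|\E\psi(z_j)\psi(z_l)|\le C|\varrho_{jl}|^3$. Since $\sum_{j,l}\varrho_{jl}^2=p^2/m$,
\[
\E\|\X\psi(z)\|_2^2\le Cm\sum_{j,l}\varrho_{jl}^4\le C\Big(mp+\frac{p^2\log p}n\Big)\le C\epsilon^2p^2 .
\]
The vector $\frac{\sqrt m}{ap}\big(\phi(z)-p^{-1}\X^T\X\psi(z)\big)$ interpolates $\xi$. Moreover, $\E\|\phi(z)\|_q\le(pa)^{1/q}$, and $\|p^{-1}\X^Tw\|_q\le p^{-1/q'}\|w\|_2$ for every $w\in\mathbb R^m$. It follows that
\[
\E\big[\|\hat\nu\|_q\,\big|\,\Omega\big]\le\sqrt n\,(pa)^{-1/q'}(1+C\epsilon).
\]
The same bound on $p^{-1}\X^T$ shows that $\|\hat\nu\|_q$ is a $p^{-1/q'}$-Lipschitz function of $\xi$. Its conditional variance is thus at most $p^{-2/q'}$. By Chebyshev's inequality, \eqref{cond1} holds with $\rho=\sqrt n(pa)^{-1/q'}(1+C\epsilon)$ and a constant multiple of $\epsilon$. Theorem \ref{thm:main} completes the proof. \qed

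\appendix

\section{Proof of Lemma \ref{lem:res}}\label{app:res}

The law of $W$ is invariant under transposition and under permutations of rows and of columns. The diagonal entries of $G$ therefore have a common law. Let $\Gamma=\E|G_{11}|^2$. Below, $i$ indexes a row of $W$, and $j,l$ index columns, identified with the last $p$ indices of $\widetilde W$.

Let $w$ be row $i$ of $W$. Delete index $i$ from $\widetilde W$, and let $R$ be the block of the resulting resolvent on the column indices. Then $R$ is independent of $w$, and $\|R\|_2^2\le p/y^2$. With $s=w^TRw$, the Schur complement formula and the Ward identity give
\[
G_{ii}=\frac{-1}{z+s},\quad G_{ij}=\frac{(Rw)_j}{z+s},\quad G_{jj}-R_{jj}=\frac{G_{ij}^2}{G_{ii}},\quad\|Ge_i\|_2^2=\frac{\im G_{ii}}y .
\]
In particular,
\begin{equation}\label{minor}
\sum_j|G_{jj}-R_{jj}|\le1/y,\qquad\Gamma\le|m|/y .
\end{equation}
By \eqref{minor} and the Efron--Stein inequality over the rows, $p^{-1}\sum_jG_{jj}$ has variance at most $1/(py^2)\le1/k$. Hence $\E|p^{-1}\tr R-m|^2\le C/k$. Moreover,
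\[
\E\big[|s-p^{-1}\tr R|^2\,\big|\,R\big]\le\frac{12}{pk}\sum_j|R_{jj}|^2+\frac2{p^2}\|R\|_2^2 .
\]
Using \eqref{minor} once more, we obtain
\begin{equation}\label{svar}
\E|s-m|^2\le C(1+\Gamma)/k .
\end{equation}

The formula for $G_{ii}$ can be written as
\begin{equation}\label{self}
(z+m)G_{ii}+1=G_{ii}(m-s).
\end{equation}
Taking expectations and using \eqref{minor} and \eqref{svar}, we get, for $C_0$ large,
\begin{equation}\label{quad}
|m^2+zm+1|\le\frac{C(1+\Gamma)}{\sqrt k}\le\frac{C(4+|m|)}{y\sqrt k}\le\frac{4+|m|}{100}.
\end{equation}
As $|z|\le4$, this forces $|m|\le5$, and then $|z+m|\ge1/6$. Now \eqref{self} and $|G_{ii}|\le1/y$ give
\[
|G_{ii}+(z+m)^{-1}|\le6|s-m|/y .
\]
Hence $\Gamma\le72+C(1+\Gamma)/(ky^2)$, and so $\Gamma\le C$ for $C_0$ large. Consequently,
\[
\E|s-m|^2\le C/k,\qquad\E|G_{ii}-m|^2\le C/(ky^2),
\]
and \eqref{quad} gives $|m^2+zm+1|\le C/\sqrt k$. If $|s-m|\le1/12$, then $|G_{ii}|\le12$. The tail bound thus follows from Chebyshev's inequality.

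For the last claim, write
\[
(z+m)G_{ij}-mw_j=G_{ij}(m-s)+(R_{jj}-m)w_j+\sum_{l\ne j}R_{jl}w_l .
\]
We sum the squared moduli of the three terms over those $j$ with $w_j\ne0$, and take expectations. The first term contributes at most $y^{-2}\E|s-m|^2\le C/(ky^2)$. The second contributes $p^{-1}\sum_j\E|R_{jj}-m|^2\le C/(ky^2)$, by \eqref{minor}. The third term is independent of $w_j$, so it contributes at most $(k/p)\,p^{-1}\E\|R\|_2^2\le k/(py^2)$. Dividing by $|z+m|^2$ and summing over $i$ finishes the proof. \qed

\section{Proof of Proposition \ref{prop:lower}}

Let $\mathbb H=\mathbb R^N$, $X_i=e_i$, $\pi=\epsilon/4$ and $s=(\epsilon/2)^{1/3}$, with $N$ large. Let $\|\cdot\|$ be the norm whose dual is
\[
\|v\|^*=\max_{J\subset[N]}\Big(\|v_J\|_2+\frac s{\sqrt n}\|v_{J^c}\|_1\Big).
\]
As $\|v\|^*\ge\|v\|_2$, we have $\|\hat\nu\|\le\|\xi\|_2$. So the first condition in \eqref{cond1} holds with $\rho=\sqrt n(1+\epsilon/4)$ when $N$ is large. Next,
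\[
\|v\|^*\le\frac{\sqrt n}2+\frac1{\sqrt n}\sum_j\max\big(v_j^2/2,\ s|v_j|\big),
\]
and
\[
\E\max\big(g^2/2,\ s|g|\big)\le\frac12+\frac{s^2}2\,\P(|g|\le2s)\le\frac12+s^3 .
\]
Hence $\E\|\sum_\Omega\xi_iX_i\|^*\le\sqrt n(1+\epsilon/2)$, and \eqref{cond1} holds.

Let $h$ be a minimum norm interpolator. Define $h'$ to equal $h$ on $\Omega$ and $s\|h\|/\sqrt n$ elsewhere. For every $v$,
\[
\langle h',v\rangle\le\|h\|\Big(\|v_\Omega\|^*+\frac s{\sqrt n}\|v_{\Omega^c}\|_1\Big)\le\|h\|\,\|v\|^*,
\]
because the maximum that defines $\|v_\Omega\|^*$ is attained at some $J\subset\Omega$. So $h'$ is a minimum norm interpolator as well. By \eqref{duality}, $\|h\|\ge\|\xi\|_2/(1+s\sqrt{|\Omega|/n})$. With probability tending to one, this is at least $\sqrt n/2$ and $|\Omega|\le N/2$. Then $\|h'\|_{L_1}\ge s/4\ge\epsilon^{1/3}/8$. \qed

\begin{thebibliography}{99}
\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang and M. Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350, 2026.
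\bibitem{BvH} A. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2016.
\bibitem{BT} J. Banks and L. Trevisan. Vector colorings of random, Ramanujan, and large-girth irregular graphs. Preprint, 2019.
\bibitem{BLLT} P. Bartlett, P. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.} 117, 2020.
\bibitem{BS} D. Barzilai and O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675, 2026.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CP} E. Cand\`es and Y. Plan. Matrix completion with noise. \emph{Proc. IEEE} 98, 2010.
\bibitem{CR} E. Cand\`es and B. Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} 9, 2009.
\bibitem{Cat} O. Catoni. \emph{PAC-Bayesian Supervised Classification}. IMS Lecture Notes 56, 2007.
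\bibitem{CCFMY} Y. Chen, Y. Chi, J. Fan, C. Ma and Y. Yan. Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization. \emph{SIAM J. Optim.} 30, 2020.
\bibitem{CLG} G. Chinot, M. L\"offler and S. van de Geer. On the robustness of minimum norm interpolators and regularized empirical risk minimizers. arXiv:2012.00807, 2020.
\bibitem{DRSY} K. Donhauser, N. Ruggeri, S. Stojanovic and F. Yang. Fast rates for noisy interpolation require rethinking the effects of inductive bias. \emph{ICML}, 2022.
\bibitem{KZSS} F. Koehler, L. Zhou, D. Sutherland and N. Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds, and benign overfitting. \emph{NeurIPS}, 2021.
\bibitem{KLT} V. Koltchinskii, K. Lounici and A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39, 2011.
\bibitem{KS} F. Krahmer and D. St\"oger. On the convex geometry of blind deconvolution and matrix completion. \emph{Comm. Pure Appl. Math.} 74, 2021.
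\bibitem{KB} G. Kur and P. Bizeul. Minimum norm interpolation via the local theory of Banach spaces: the role of 2-uniform convexity. arXiv:2603.28956, 2026.
\bibitem{KP} G. Kur and R. Pathak. Minimum norm interpolation via the local theory of Banach spaces: the role of Gaussianity. arXiv:2607.07694, 2026.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{MS} A. Montanari and S. Sen. Semidefinite programs on sparse random graphs and their application to community detection. \emph{STOC}, 2016.
\bibitem{NW} S. Negahban and M. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. \emph{J. Mach. Learn. Res.} 13, 2012.
\bibitem{WDY} G. Wang, K. Donhauser and F. Yang. Tight bounds for minimum $\ell_1$-norm interpolation of noisy data. \emph{AISTATS}, 2022.
\bibitem{ZDKS} L. Zhou, Z. Dai, F. Koehler and N. Srebro. Uniform convergence with square-root Lipschitz loss. arXiv:2306.13188, 2023.
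\end{thebibliography}

\end{document}
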